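\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Qn}{\mathcal Q_n}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Measurable Coefficients and the Exact Rate of Convergence of the Method of Lines in the Optimal Control of Parabolic Free Boundary Problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
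\end{center}
\medskip

\noindent{\bf Abstract.}
We study Abdulla's optimal control formulation of the inverse Stefan problem, in which the free boundary and the boundary heat flux are the controls. Optimal controls are shown to exist, and the method of lines to converge in cost and in control, for bounded measurable coefficients and square integrable initial data. The controls may be taken in $W_2^1\times L_2$ instead of $W_2^2\times W_2^1$. For the original control set we determine the exact rate. If the diffusion coefficient has modulus of continuity $\omega$ in time, then the worst-case error of the optimal value, after a known data term is added, has order $\sqrt\tau+\omega(\tau)$, where $\tau$ is the time step. No regularity of the coefficients in space is needed. Under the hypotheses of the original convergence theorem the exact order is $\sqrt\tau$. For measurable coefficients the convergence can be arbitrarily slow.

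\section{Description of Main Results}

\subsection{Introduction and Motivation}

In the one-phase Stefan problem, a temperature $u(x,t)$ and a front $x=s(t)$ are determined by
\begin{gather}
(au_x)_x+bu_x+cu-u_t=f\quad\text{in }\Omega=\{0<x<s(t),\ 0<t<T\},\label{pde}\\
u(x,0)=\phi(x),\qquad 0<x<s(0)=s_0,\\
a(0,t)u_x(0,t)=g(t),\\
a(s(t),t)u_x(s(t),t)+\gamma(s(t),t)s'(t)=\chi(s(t),t),\label{stefan}\\
u(s(t),t)=\mu(t).\label{phase}
\end{gather}
When the flux $g$ is unknown, one adds a measurement at the fixed boundary,
\begin{equation}\label{meas}
u(0,t)=\nu(t).
\end{equation}
\textbf{Inverse Stefan Problem (ISP):} \emph{recover $u$, $s$ and $g$ from \eqref{pde}--\eqref{meas}.}

\medskip
This problem is ill posed. The older literature is surveyed in \cite{Goldman,A1}. Abdulla \cite{A1} proposed to regard $(s,g)$ as a control, to solve the Neumann problem \eqref{pde}--\eqref{stefan}, and to minimize the misfit in \eqref{phase} and \eqref{meas}. He proved that an optimal control exists and that the time-discrete control problems converge. The method was later extended to finite differences \cite{A2}, to unknown lower order coefficients \cite{AG}, and to state constraints \cite{ACEG}. The convergence theorems of all four papers take $(s,g)\in W_2^2\times W_2^1$ and assume
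\begin{equation}\label{old}
a_x\in L_\infty,\qquad \int_0^T\esssup_x|a_t|\,dt<\infty,\qquad \phi\in W_2^1,\qquad \gamma,\chi\in W_2^{1,1}.
\end{equation}
Measurable coefficients occur in \cite{AC}, but for a multiphase formulation in which the front is not a control. The theory of \cite{A1,A2,AG,ACEG} has two limitations.
\begin{itemize}
\item It excludes layered media, discontinuous initial temperatures, fluxes with jumps and fronts with corners.
\item It gives no rate of convergence, and so no guidance on the choice of the time step.
\end{itemize}

The goal of this paper is to remove both limitations for the scheme of \cite{A1}. We prove convergence without \eqref{old} and on a larger control set. On the original control set we prove an error estimate and a matching lower bound.

Several ingredients have earlier sources. Weak convergence of the discrete states for measurable $a$ and the original controls is already in \cite[Section 3.1]{A1}; what is needed beyond it is strong convergence of the traces. Continuation of the discrete state by a constant is used in \cite[Section 3.2]{A1}. Estimating the error through the residual of the piecewise linear interpolant is the idea of a posteriori analysis, as in \cite{NSV}. For implicit time stepping on moving domains in other settings, see \cite{GS,LO}. Our examples use two-scale correctors of the kind familiar from homogenization \cite{BLP}.

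Function spaces are denoted as in \cite{LSU}. In particular, with $D=(0,l)\times(0,T)$, we have $W_2^{1,0}(D)=L_2(0,T;W_2^1(0,l))$. The space $V_2(\Omega)$ has the norm $\esssup_t\|u(\cdot,t)\|_{L_2(0,s(t))}+\|u_x\|_{L_2(\Omega)}$.

\subsection{Optimal Control Problem}

Fix $0<\delta\le s_0\le l$ and positive numbers $R,\beta_0,\beta_1$. For $m\in\{1,2\}$ let
\[
V_R=\Big\{v=(s,g)\in W_2^m(0,T)\times W_2^{m-1}(0,T):\ \delta\le s\le l,\ s(0)=s_0,\ \max\big(\|s\|_{W_2^m},\|g\|_{W_2^{m-1}}\big)\le R\Big\}.
\]
The case $m=2$ is the control set of \cite{A1}. As is implicit there, we assume that $V_{R'}$ contains a control $v^\circ$ for some $R'<R$. Put
\begin{equation}\label{L}
h(t)=\chi(s(t),t)-\gamma(s(t),t)s'(t),\qquad
\LL_t(\eta)=-\int_0^{s(t)}f\eta\,dx+h(t)\eta(s(t))-g(t)\eta(0).
\end{equation}

\begin{definition}
A function $u\in V_2(\Omega)$ is a weak solution of \eqref{pde}--\eqref{stefan} if
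\begin{multline}\label{weak}
\iint_\Omega(-u\Phi_t+au_x\Phi_x-bu_x\Phi-cu\Phi)\,dx\,dt-\int_0^Ts'(t)\,(u\Phi)(s(t),t)\,dt\\
-\int_0^{s_0}\phi\,\Phi(x,0)\,dx=\int_0^T\LL_t(\Phi(\cdot,t))\,dt
\end{multline}
for all $\Phi\in C^1(\overline D)$ with $\Phi(\cdot,T)=0$.
\end{definition}

We always continue $u(\cdot,t)$ to $[s(t),l]$ by the constant $u(s(t),t)$. Then $u\in W_2^{1,0}(D)$, and $u(l,t)$ is the temperature on the front. Problem $I$ is to minimize
\[
\J(v)=\beta_0\|u(0,\cdot)-\nu\|_{L_2(0,T)}^2+\beta_1\|u(l,\cdot)-\mu\|_{L_2(0,T)}^2
\]
over $V_R$. We write $\J_*$ for the infimum and $V_*$ for the set of minimizers.

\subsection{Discrete Optimal Control Problem}

Let $\tau=T/n$, $t_k=k\tau$ and $\Delta_k=(t_{k-1},t_k]$. A discrete control $[v]_n$ consists of numbers $s_k\in[\delta,l]$ and $g_k$, $0\le k\le n$, where $s_0$ is the given initial position. Let $\tilde s$ be the piecewise linear interpolant of the $s_k$, and let $\tilde g=g_k$ on $\Delta_k$. Write
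\[
s_{\bar t,k}=\frac{s_k-s_{k-1}}\tau,\qquad g_{\bar t,k}=\frac{g_k-g_{k-1}}\tau,\qquad s_{\bar tt,k}=\frac{s_{k+1}-2s_k+s_{k-1}}{\tau^2}.
\]
For $m=1$ the set $V_R^n$ consists of the discrete controls with $(\tilde s,\tilde g)\in V_R$, and we put $s^n=\tilde s$. For $m=2$ it is defined, as in \cite{A1}, by
\begin{equation}\label{dnorm}
\sum_{k=0}^{n-1}\tau s_k^2+\sum_{k=1}^n\tau s_{\bar t,k}^2+\sum_{k=1}^{n-1}\tau s_{\bar tt,k}^2\le R^2,\qquad
\sum_{k=0}^{n-1}\tau g_k^2+\sum_{k=1}^n\tau g_{\bar t,k}^2\le R^2 .
\end{equation}
In that case $s^n(t)$ is the mean of $\tilde s$ over $(t-\tau,t)$, with $\tilde s=s_0$ for $t<0$. This is the quadratic interpolant of \cite{A1}.

Let $h^n$ be given by \eqref{L} with $s^n$ in place of $s$, and let $h_k$ be its mean over $\Delta_k$. Likewise $a_k,b_k,c_k,f_k,\mu_k,\nu_k$ denote means in time over $\Delta_k$ (Steklov averages).

\begin{definition}
The discrete state is the sequence $u_0=\phi$, $u_k\in W_2^1(0,s_k)$, $1\le k\le n$, such that for all $\eta\in W_2^1(0,s_k)$
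\begin{gather}
\int_0^{s_k}\Big(\frac{u_k-u_{k-1}^*}{\tau}\,\eta+a_ku_k'\eta'-b_ku_k'\eta-c_ku_k\eta\Big)dx=\LL^k(\eta),\label{scheme}\\
\LL^k(\eta)=-\int_0^{s_k}f_k\eta\,dx+h_k\eta(s_k)-g_k\eta(0).\nonumber
\end{gather}
Here $u_{k-1}^*$ is the continuation of $u_{k-1}$ by even reflection about $s_{k-1}$.
\end{definition}

One reflection suffices when $R\sqrt\tau\le\delta$. Without the asterisk, $u_k$ is understood to be continued to $[s_k,l]$ by a constant. We put $u^\tau(x,t)=u_k(x)$ for $t\in\Delta_k$. Problem $I_n$ is to minimize
\[
\I_n([v]_n)=\beta_0\sum_{k=1}^n\tau\,(u_k(0)-\nu_k)^2+\beta_1\sum_{k=1}^n\tau\,(u_k(s_k)-\mu_k)^2
\]
over $V_R^n$. Its infimum is denoted by $\I_{n*}$. By orthogonality,
\begin{gather}
\I_n([v]_n)+r_n=\beta_0\|u^\tau(0,\cdot)-\nu\|_{L_2}^2+\beta_1\|u^\tau(l,\cdot)-\mu\|_{L_2}^2,\label{pyth}\\
r_n=\sum_{k=1}^n\int_{\Delta_k}\big(\beta_0(\nu-\nu_k)^2+\beta_1(\mu-\mu_k)^2\big)dt.\nonumber
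\end{gather}
The number $r_n$ depends only on the measurements and tends to zero.

Finally we define maps between the control sets. Let $\lambda=C_0\tau$, with $C_0$ fixed in Lemma \ref{maps}. The discrete control $\Qn(v)$ consists of the nodal values of $(1-\lambda)v+\lambda v^\circ$; for $m=1$ the second component is sampled by Steklov averages instead, and $g_0$ plays no role. In the other direction,
\[
\Pn([v]_n)=(\tilde s,\tilde g)\quad(m=1),\qquad \Pn([v]_n)=(1-\lambda)(\hat s,\hat g)+\lambda v^\circ\quad(m=2).
\]
Here $\hat g$ is the piecewise linear interpolant of the $g_k$. The value $\hat s(t)$ is the mean of $\tilde s$ over $(t-\tau/2,t+\tau/2)$, where for this purpose $\tilde s$ is continued linearly outside $[0,T]$. We call $v$ and $[v]_n$ a \emph{matched pair} if $[v]_n=\Qn(v)$ or $v=\Pn([v]_n)$.

\subsection{Formulation of the Main Result}

Our standing assumptions are
\begin{equation}\label{H}
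\begin{gathered}
a,b,c\in L_\infty(D),\quad a\ge a_0>0,\quad f\in L_2(D),\quad \phi\in L_2(0,s_0),\\
\gamma,\chi\in W_2^{1,0}(D),\quad \mu,\nu\in L_2(0,T),\quad\text{and, if }m=1,\quad \gamma\in L_\infty(D).
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Let $m\in\{1,2\}$. Every $v\in V_R$ has a unique state $u$. The functional $\J$ is sequentially weakly continuous on $V_R$, and $V_*\ne\emptyset$.
\end{theorem}

\begin{theorem}\label{T2}
Let $m\in\{1,2\}$. Then $\I_{n*}\to\J_*$. Suppose that
\begin{equation}\label{almost}
[v]_n\in V_R^n,\qquad \I_n([v]_n)\le\I_{n*}+\ep_n,\qquad \ep_n\to0,
\end{equation}
and let $v_n=\Pn([v]_n)$. Then $\J(v_n)\to\J_*$. Every subsequence has a further subsequence along which
\begin{enumerate}
\item[(a)] $v_n$ converges weakly in $W_2^m\times W_2^{m-1}$ to some $v_*\in V_*$;
\item[(b)] $u^\tau$ converges to the state of $v_*$ weakly in $W_2^{1,0}(D)$ and strongly in $L_2(0,T;C[0,l])$.
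\end{enumerate}
If $m=2$, the states converge strongly in $W_2^{1,0}(D)$.
\end{theorem}

Subsequences cannot be avoided: if $f,\phi,\gamma,\chi,\mu,\nu$ vanish, every control with $g=0$ is optimal. Remark \ref{p<2} shows that $W_2^1$ cannot be replaced by $W_p^1$ with $p<2$.

For the error estimate we impose one of two conditions on the time dependence of $a$. Each is required for almost all $x$ and $t'<t$, and each comes with a rate $e(\tau)$.
\begin{itemize}
\item[(A)] $|a(x,t)-a(x,t')|\le\Lambda\,\omega(t-t')$, where $\Lambda$ is a constant and $\omega:(0,\infty)\to[0,1]$ is concave and nondecreasing. In this case $e(\tau)=\sqrt\tau+\omega(\tau)$.
\item[(B)] $|a(x,t)-a(x,t')|\le\Lambda(t)-\Lambda(t')$, where $\Lambda$ is bounded and nondecreasing. In this case $e(\tau)=\sqrt\tau$.
\end{itemize}
Condition (B) follows from \eqref{old}, and it also allows jumps in $t$. Neither condition restricts the dependence on $x$.

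\begin{theorem}\label{T3}
Let $m=2$, $\phi\in W_2^1(0,s_0)$ and $\gamma,\chi\in W_2^{1,1}(D)$, and assume {\rm(A)} or {\rm(B)}. For all large $n$, the states of every matched pair satisfy
\begin{equation}\label{state}
\|u^\tau-u\|_{W_2^{1,0}(D)}\le Ce(\tau).
\end{equation}
Moreover,
\begin{equation}\label{value}
\big|\sqrt{\I_{n*}+r_n}-\sqrt{\J_*}\big|\le Ce(\tau),\qquad |\I_{n*}+r_n-\J_*|\le Ce(\tau),
\end{equation}
and under \eqref{almost} we have $0\le\J(v_n)-\J_*\le\ep_n+Ce(\tau)$. The constant $C$ and the threshold for $n$ depend only on $\delta,l,T,R,R',\beta_0,\beta_1,a_0$, on $\Lambda$, and on bounds for the norms of the data.
\end{theorem}

If $\mu,\nu\in W_2^{1/4}(0,T)$, then $r_n=O(\sqrt\tau)$, so that $|\I_{n*}-\J_*|\le Ce(\tau)$. For general $\mu,\nu\in L_2$ the term $r_n$ may decay arbitrarily slowly, and must be kept.

To state the lower bound, let $\omega$ be as in (A). Let $\K_\omega$ be the set of measurable triples $(a,b,f)$ with
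\[
\tfrac12\le a\le\tfrac32,\qquad |a(x,t)-a(x,t')|\le\omega(|t-t'|),\qquad |b|\le1,\qquad |f|\le1 .
\]
Write $\E_n(a,b,f)=\I_{n*}+r_n-\J_*$.

\begin{theorem}\label{T4}
Let $m=2$, let $c,\gamma,\chi,\phi,\mu$ vanish, and let $\nu(t)=-L_0t^{-1/4}$ with a sufficiently large constant $L_0$. Put $e(\tau)=\sqrt\tau+\omega(\tau)$.
\begin{enumerate}
\item[(a)] There is $\kappa>0$ such that $\kappa\,e(\tau)\le\sup_{\K_\omega}|\E_n|\le Ce(\tau)$ for all large $n$.
\item[(b)] For every positive sequence $\alpha_n\to0$ there is a single triple in $\K_\omega$ with
\[
\limsup_{n\to\infty}\frac{|\E_n|}{\alpha_n\,e(\tau)}=\infty .
\]
\end{enumerate}
If $\omega\equiv0$, both lower bounds hold with $a\equiv1$.
\end{theorem}

Thus $\sqrt\tau$ is the exact order under the hypotheses of \cite{A1}. For $a$ H\"older continuous in $t$ with exponent $\alpha$, the exact order is $\tau^{\min(\alpha,1/2)}$. The choice $\omega\equiv1$ shows that no rate can be added to Theorem \ref{T2}. We do not obtain a rate for $m=1$, nor for the controls themselves.

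\section{Preliminary Results}

Lemma \ref{cont} is the energy estimate for the continuous problem. Lemma \ref{basic} collects elementary facts about discrete controls and states. Lemma \ref{maps} treats the maps $\Qn$ and $\Pn$.

From now on $\tau$ is small and $C$ is independent of $n$ and of the controls. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm in $L_2(0,l)$, $\|\cdot\|_k$ for the norm in $L_2(0,s_k)$, and $|\cdot|_\infty$ for the maximum norm in $x$. The indicator of $(0,s_k)$ is $\one_k$. For $\delta\le\sigma\le l$ and $\eta\in W_2^1(0,\sigma)$ we use
\begin{equation}\label{trace}
|\eta|_\infty^2\le\delta^{-1}\|\eta\|_{L_2(0,\sigma)}^2+2\|\eta\|_{L_2(0,\sigma)}\|\eta'\|_{L_2(0,\sigma)}.
\end{equation}

\begin{lemma}\label{cont}
Let $v\in V_R$. Suppose that $u\in V_2(\Omega)$ satisfies \eqref{weak} with any measurable family of linear functionals such that $|\LL_t(\eta)|\le N(t)\|\eta\|_{W_2^1(0,s(t))}$, $N\in L_2(0,T)$. Then $t\mapsto u(\,\cdot\,s(t),t)$ is continuous in $L_2(0,1)$, and
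\begin{gather}
\frac d{dt}\int_0^{s(t)}u^2dx=s'u^2(s(t),t)-2\int_0^{s(t)}(au_x^2-bu_xu-cu^2)\,dx+2\LL_t(u),\label{identity}\\
\|u\|_{V_2(\Omega)}\le C\big(\|\phi\|_{L_2}+\|N\|_{L_2}\big).\label{contest}
\end{gather}
\end{lemma}

\begin{proof}
Let $w(y,t)=u(ys(t),t)$. In \eqref{weak} take $\Phi=\theta(t)\eta(x/s(t))/s(t)$, with $\theta,\eta$ smooth and $\theta(T)=0$. This is justified by approximating $s$ in $W_2^1$ by smooth functions. We obtain $w(y,0)=\phi(ys_0)$ and
\[
\frac d{dt}\int_0^1w\eta\,dy=\int_0^1\Big(\frac{s'}syw_y\eta-\frac a{s^2}w_y\eta'+\frac bsw_y\eta+cw\eta\Big)dy+\frac1s\LL_t\big(\eta(\cdot/s)\big).
\]
Hence
\[
w\in L_2(0,T;W_2^1)\cap L_\infty(0,T;L_2),\qquad w_t\in L_2(0,T;(W_2^1)^*)+L_1(0,T;L_2).
\]
Such a function belongs to $C([0,T];L_2)$ and satisfies $\frac d{dt}\int w^2=2\langle w_t,w\rangle$, as one sees by mollifying in $t$; see \cite[Ch.~III, \S1]{Temam}. Since $\int u^2dx=s\int w^2dy$, this gives \eqref{identity}. By \eqref{trace},
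\[
|s'|\,u^2(s(t),t)\le\frac{a_0}2\int_0^{s(t)}u_x^2\,dx+C(1+|s'|^2)\int_0^{s(t)}u^2dx .
\]
Gronwall's inequality now yields \eqref{contest}.
\end{proof}

\begin{lemma}\label{basic}
Let $[v]_n\in V_R^n$ and $\sigma_k=|s_k-s_{k-1}|$. The discrete state exists and is unique, and
\[
\sum_k(\sigma_k+\sigma_k^2/\tau)+\|\tilde g\|_{L_2}+\|h^n\|_{L_2}\le C.
\]
If $m=2$, then also
\begin{equation}\label{lip}
\sigma_k\le C\tau,\qquad |(s^n)'|\le C,\qquad |s^n-\tilde s|\le C\tau,\qquad \|(s^n)'-\tilde s'\|_{L_2}\le C\sqrt\tau .
\end{equation}
\end{lemma}

\begin{proof}
The bilinear form in \eqref{scheme} is coercive for small $\tau$, so the Lax--Milgram lemma applies. The bounds on the sum and on $\tilde g$ follow from the definition of $V_R^n$.

For $m=2$, \eqref{dnorm} gives $\max_k|s_{\bar t,k}|\le C$, which implies the first three bounds in \eqref{lip}. The difference $|(s^n)'-\tilde s'|$ is at most $|s_{\bar t,1}|$ on $\Delta_1$, and at most $\tau|s_{\bar tt,k-1}|$ on $\Delta_k$ for $k\ge2$. This gives the fourth.

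Finally, $|\chi(\cdot,t)|_\infty$ and $|\gamma(\cdot,t)|_\infty$ belong to $L_2(0,T)$, and either $(s^n)'$ or $\gamma$ is bounded. Hence $h^n$ is bounded in $L_2$.
\end{proof}

\begin{lemma}\label{maps}
If $C_0$ is large enough, then $\Qn(V_R)\subset V_R^n$ and $\Pn(V_R^n)\subset V_R$ for large $n$. For each $v\in V_R$, the interpolants $(\tilde s,\tilde g)$ of $\Qn(v)$ converge to $v$ in $W_2^1\times L_2$. If $m=2$, every matched pair satisfies
\begin{equation}\label{match}
\|s-\tilde s\|_{W_2^1}+\|g-\tilde g\|_{L_2}\le C\tau .
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, sampling does not increase the terms of the squared norms that contain derivatives. It increases the remaining terms by at most $C\tau$. Both components of $(1-\lambda)v+\lambda v^\circ$ have norm at most $R-\lambda(R-R')$. Hence $\Qn(v)\in V_R^n$ if $C_0$ is large. The convergence, and \eqref{match} for $\Qn$, are the usual interpolation estimates.

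For $\Pn$ only $m=2$ needs a proof. On $[0,\tau/2]$ and $[T-\tau/2,T]$ we have $\hat s=\tilde s$. Elsewhere $\hat s$ is a mean of values in $[\delta,l]$. So $\hat s(0)=s_0$ and $\delta\le\hat s\le l$. Further, $\hat s''=s_{\bar tt,k}$ on $(t_k-\tau/2,t_k+\tau/2)$ for $1\le k\le n-1$, and $\hat s''=0$ elsewhere. It follows that
\[
\|\hat s-\tilde s\|_{W_2^1}+\|\hat g-\tilde g\|_{L_2}\le C\tau,\qquad \max\big(\|\hat s\|_{W_2^2},\|\hat g\|_{W_2^1}\big)\le R+C\tau.
\]
For large $C_0$ we have $(1-\lambda)(R+C\tau)+\lambda R'\le R$, which completes the proof.
\end{proof}

\begin{remark}
We use $\hat s$ because $\|(s^n)''\|_{L_2}^2\ge s_{\bar t,1}^2/\tau$ need not be bounded. In \cite{A2} this is handled by adding the constraint $s'(0)=0$, and by including in \eqref{dnorm} the term $\tau s_{\bar tt,0}^2$ with $s_{-1}=s_0$. Lemma \ref{maps} remains true in that setting: continue $s$ by $s_0$ to $t<0$, and replace $\hat s$ by $s^n$. All four theorems then hold with the same proofs.
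\end{remark}

\section{Proofs of the Main Results}

\subsection{First Energy Estimate and its Consequences}

In this section only \eqref{H} is assumed, and $m\in\{1,2\}$.

\begin{theorem}\label{first}
Let $[v]_n\in V_R^n$. Let $u_k$ solve \eqref{scheme} with any linear functionals such that
$|\LL^k(\eta)|\le N_k\|\eta\|_{W_2^1(0,s_k)}+M_k|\eta|_\infty$. Then
\begin{multline}\label{est1}
\max_k\|u_k\|_k^2+\sum_{k=1}^n\|u_k-u_{k-1}^*\|_k^2+\|u^\tau\|_{W_2^{1,0}(D)}^2+\Big(\sum_{k=1}^n\tau|u_k|_\infty^4\Big)^{1/2}\\
\le C\Big(\|\phi\|_{L_2}^2+\sum_{k=1}^n\tau N_k^2+\Big(\sum_{k=1}^n\tau M_k^{4/3}\Big)^{3/2}\Big).
\end{multline}
\end{theorem}

\begin{proof}
The choice $\eta=2\tau u_k$ gives
\[
\|u_k\|_k^2-\|u_{k-1}^*\|_k^2+\|u_k-u_{k-1}^*\|_k^2+a_0\tau\|u_k'\|^2\le C\tau(\|u_k\|_k^2+N_k^2)+2\tau M_k|u_k|_\infty .
\]
We have $\|u_0^*\|_1^2\le2\|\phi\|_{L_2}^2$. For $k\ge2$, \eqref{trace} gives
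\[
\|u_{k-1}^*\|_k^2\le\|u_{k-1}\|_{k-1}^2+\sigma_k|u_{k-1}|_\infty^2
\le\Big(1+C\sigma_k+C\frac{\sigma_k^2}\tau\Big)\|u_{k-1}\|_{k-1}^2+\frac{a_0}2\tau\|u_{k-1}'\|^2 .
\]
Let $E^2$ denote the left side of \eqref{est1}. Sum over $k$, and apply the discrete Gronwall inequality, Lemma \ref{basic} and \eqref{trace}. The result is
\[
E^2\le C\Big(\|\phi\|_{L_2}^2+\sum\tau N_k^2+\sum\tau M_k|u_k|_\infty\Big).
\]
By H\"older's inequality, the last sum is at most $(\sum\tau M_k^{4/3})^{3/4}E$. This proves \eqref{est1}.
\end{proof}

By Lemma \ref{basic}, the right side of \eqref{est1} is uniformly bounded for the discrete states.

\begin{theorem}\label{limit}
Let $[v]_n\in V_R^n$ along a sequence $n\to\infty$, and let $(\tilde s,\tilde g)\to v=(s,g)$ weakly in $W_2^1\times L_2$. Then $v\in V_R$, and $u^\tau$ converges to the unique state $u$ of $v$, weakly in $W_2^{1,0}(D)$ and strongly in $L_2(0,T;C[0,l])$. In particular $\I_n([v]_n)\to\J(v)$. If $m=2$, the convergence is strong in $W_2^{1,0}(D)$.
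\end{theorem}

\begin{proof}
The set $V_R$ is weakly compact, so $v\in V_R$ by Lemma \ref{maps}. Both $\tilde s$ and $s^n$ converge to $s$ uniformly, and weakly in $W_2^1$. Since
\[
|\chi(s^n(t),t)-\chi(s(t),t)|\le|s^n(t)-s(t)|^{1/2}\|\chi_x(\cdot,t)\|,
\]
the traces of $\chi$ converge strongly in $L_2(0,T)$. The same holds for $\gamma$. As $h^n$ is bounded in $L_2$, it follows that $h^n\to h$ weakly in $L_2$.

By \eqref{est1}, a subsequence of $u^\tau$ has a weak limit $u$ in $W_2^{1,0}(D)$, with $u\in V_2(\Omega)$ and $u_x=0$ for $x>s(t)$. Weak solutions are unique by Lemma \ref{cont}, so it suffices to argue along this subsequence.

\emph{Step 1: uniform convergence in $x$.} Fix a small $\ep>0$. Divide $(\ep,T)$ into finitely many intervals $\Gamma$, on each of which there is a number $x_\Gamma$ with $s-2\ep<x_\Gamma<s-\ep$.

On $(0,x_\Gamma)\times\Gamma$ consider the piecewise linear interpolant in time of the $u_k$. It is bounded in $L_2(\Gamma;W_2^1)$. By \eqref{scheme}, its time derivative is bounded in $L_2(\Gamma;W_2^{-1})$. The Aubin--Lions lemma \cite{Simon} makes it precompact in $L_2(\Gamma;C[0,x_\Gamma])$. Its distance from $u^\tau$ in this space tends to zero, by \eqref{est1} and \eqref{trace}. Hence $z=u^\tau-u\to0$ in $L_2(\Gamma;C[0,x_\Gamma])$.

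For large $n$, $z_x$ vanishes for $x>s(t)+\ep$. Therefore
\[
|z(x,t)-z(x_\Gamma,t)|\le\sqrt{3\ep}\,\|z_x(\cdot,t)\|\qquad(x\ge x_\Gamma,\ t\in\Gamma).
\]
Also $\int_0^\ep|z|_\infty^2dt\le C\sqrt\ep$, by the last term on the left of \eqref{est1}. Thus $\limsup\int_0^T|z|_\infty^2dt\le C\sqrt\ep$, and $\ep$ is arbitrary.

\emph{Step 2: the limit is a weak solution.} Let $\Phi\in C^1(\overline D)$ and $\Phi^k=\Phi(\cdot,t_k)$. Take $\eta=\tau\Phi^{k-1}$ in \eqref{scheme} and sum over $k$. The time differences contribute
\[
\int_0^{s_n}u_n\Phi^n dx-\int_0^{s_0}\phi\Phi^0dx-\sum_{k=1}^n\int_0^{s_k}u_k(\Phi^k-\Phi^{k-1})\,dx-\sum_{k=1}^n\int_{s_{k-1}}^{s_k}u_{k-1}^*\Phi^{k-1}dx .
\]
In the last sum, the term $k=1$ tends to zero. For $k\ge2$ and $x$ between $s_{k-1}$ and $s_k$,
\begin{equation}\label{edge}
|u_{k-1}^*(x)-u_{k-1}(l)|\le\sqrt{\sigma_k}\,\|u_{k-1}'\|.
\end{equation}
By Cauchy's inequality, $\sum_{k\ge2}\sigma_k^{3/2}\|u_{k-1}'\|\le C\max_k\sqrt{\sigma_k}\to0$. So the last sum equals
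\[
\int_\tau^T\tilde s'(t)\,u^\tau(l,t-\tau)\,\Phi(s(t),t)\,dt+o(1).
\]
By Step 1 it converges to $\int_0^Ts'\,(u\Phi)(s(t),t)\,dt$.

In the other terms, the factors that multiply the Steklov averages are constant in time on each $\Delta_k$. The averages may therefore be replaced by $a,b,c,f,h^n$ themselves, and the weak convergences above allow us to pass to the limit. For $\Phi(\cdot,T)=0$ we obtain \eqref{weak}. The convergence of the costs follows from \eqref{pyth}.

By the continuity in Lemma \ref{cont}, identity \eqref{weak} extends to general $\Phi$ with the additional term $\int_0^{s(T)}(u\Phi)(x,T)\,dx$. Comparison with the limit just computed shows that $\one_nu_n$ converges weakly in $L_2(0,l)$ to $u(\cdot,T)\one_{(0,s(T))}$.

\emph{Step 3: $m=2$.} Take $\eta=2\tau u_k$ and sum over $k$:
\begin{multline*}
\|u_n\|_n^2+2\iint_Da(u_x^\tau)^2\le\|\phi\|_{L_2}^2+\sum_{k=1}^n\int_{s_{k-1}}^{s_k}(u_{k-1}^*)^2dx\\
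+2\sum_{k=1}^n\tau\Big(\int_0^{s_k}(b_ku_k'+c_ku_k)u_k\,dx+\LL^k(u_k)\Big).
\end{multline*}
By \eqref{edge} and \eqref{lip}, the first sum equals $\int_\tau^T\tilde s'(t)u^\tau(l,t-\tau)^2dt+o(1)$. It tends to $\int_0^Ts'u(l,t)^2dt$, since $\tilde s'$ is uniformly bounded and converges weakly. The second sum converges to its continuous counterpart by Step 1. By \eqref{identity}, the right side therefore tends to
\[
\int_0^{s(T)}u^2(x,T)\,dx+2\iint_Dau_x^2.
\]
Both terms on the left are weakly lower semicontinuous. Hence $\iint a(u_x^\tau)^2\to\iint au_x^2$, and $u_x^\tau\to u_x$ strongly.
\end{proof}

\begin{remark}\label{p<2}
Let $1\le p<2$, $s_0<l$ and $a=\gamma=1$, and let $b,c,f,\chi,\phi$ vanish. For large $K$ put $t_*=K^{-q}$, where $q>2p/(2-p)$, and $s(t)=s_0+K\sqrt{\min(t,t_*)}$. On $0<t<t_*$ the similarity solution
\[
u=-Ke^{K^2/4}\int_{-\infty}^{(x-s_0)/(2\sqrt t)}e^{-\xi^2}d\xi
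\]
solves \eqref{pde}--\eqref{stefan} with $g=u_x(0,\cdot)$. Set $g=0$ for $t>t_*$. As $K\to\infty$, we have $(s,g)\to(s_0,0)$ in $W_p^1\times L_\infty$, while
\[
\int_0^{t_*}u^2(s(t),t)\,dt\ge\frac\pi4K^{2-q}e^{K^2/2}\to\infty.
\]
So the cost is not even locally bounded when the front is measured in $W_p^1$.
\end{remark}

\subsection{Second Energy Estimate and its Consequences}\label{sec2}

Assume the hypotheses of Theorem \ref{T3}, and fix a matched pair. By \eqref{lip} and \eqref{match},
\begin{equation}\label{close}
|s(t)-s_k|+|s^n(t)-s_k|\le C\tau\quad(t\in\Delta_k),\qquad \|(s^n)'-s'\|_{L_2}\le C\sqrt\tau .
\end{equation}
We first move the boundary data into the equation. With $p(x)=\min(x/\delta,1)$, put
\[
H(x,t)=(1-p(x))g(t)+p(x)\big(\chi(x,t)-\gamma(x,t)s'(t)\big).
\]
Then $H(0,t)=g(t)$ and $H(s(t),t)=h(t)$. Since $s'$ is bounded and $\gamma\in L_\infty(0,T;L_2(0,l))$, we have $\|H\|_{W_2^{1,1}(D)}\le C$. Its Steklov averages thus satisfy
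\begin{equation}\label{Hk}
\max_k\|H_k\|^2+\sum_k\tau|H_k|_\infty^2+\frac1\tau\sum_{k\ge2}\|H_k-H_{k-1}\|^2+\frac1{\tau^2}\sum_k\int_{\Delta_k}\|H-H_k\|^2dt\le C.
\end{equation}
Let $U_k$ solve \eqref{scheme} with $g_k,h_k$ replaced by $H_k(0),H_k(s_k)$. We continue every $U_k$, including $U_0=\phi$, by a constant, and set $U^\tau=U_k$ on $\Delta_k$.

\begin{lemma}\label{lift}
$\|u^\tau-U^\tau\|_{W_2^{1,0}(D)}\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
The number $g_k-H_k(0)$ is the mean of $\tilde g-g$ over $\Delta_k$. The number $h_k-H_k(s_k)$ is the mean of
\[
[\chi(s^n,t)-\chi(s_k,t)]-[\gamma(s^n,t)-\gamma(s_k,t)]\,s'-\gamma(s^n,t)\,[(s^n)'-s'] .
\]
By \eqref{close}, the first two terms are $O(\sqrt\tau)$ in $L_2(0,T)$. By \eqref{trace}, $|\gamma(\cdot,t)|_\infty\in L_4(0,T)$, so the third term is $O(\sqrt\tau)$ in $L_{4/3}(0,T)$. Apply Theorem \ref{first} to $u_k-U_k$, with $N_k=0$ and $M_k=|g_k-H_k(0)|+|h_k-H_k(s_k)|$.
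\end{proof}

Define, on $(0,l)$ and on $D$ respectively,
\[
d_k=U_k-U_{k-1},\qquad \rho_k=\one_k(U_{k-1}^*-U_{k-1}),\qquad G=bU_x^\tau+cU^\tau-f+H_x .
\]
Let $G_k$ be the Steklov average of $G$, and let $F_k=G_k+\rho_k/\tau$. Since $H_k(s_k)\eta(s_k)-H_k(0)\eta(0)=\int_0^{s_k}(H_k\eta)'dx$, the scheme becomes an identity on a fixed interval:
\begin{equation}\label{fixed}
\frac1\tau(\one_kd_k,\eta)+(a_kU_k',\eta')=(\one_kF_k,\eta)+(\one_kH_k,\eta'),\qquad\eta\in W_2^1(0,l).
\end{equation}
The function $\rho_k$ is supported in an interval of length at most $C\tau$, and $\|\rho_k\|\le C\tau\|U_{k-1}'\|$ by \eqref{edge}. Hence Theorem \ref{first} gives
\begin{equation}\label{apriori}
\sum_{k=0}^n\tau\|U_k'\|^2+\sum_{k=1}^n\tau\|F_k\|^2+\sum_{k=1}^n\|d_k\|_k^2+\|G\|_{L_2(D)}^2\le C .
\end{equation}
Also $d_k'=0$ for $x>s_k+C\tau$, so \eqref{trace} gives
\begin{equation}\label{dsup}
|d_k|_\infty^2\le C\big(\|d_k\|_k^2+\|d_k\|_k\|d_k'\|+\tau\|d_k'\|^2\big).
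\end{equation}
Let $o_k$ be the essential supremum of $|a(x,t)-a(x,t')|$ over $x\in(0,l)$ and $t,t'\in\Delta_{k-1}\cup\Delta_k$, with $\Delta_0=\emptyset$. Under (A) we have $o_k\le2\Lambda\omega(\tau)$. Under (B) we have $\sum o_k\le C$.

\begin{theorem}\label{second}
$\displaystyle\sum_{k=1}^n\tau\big(\|d_k'\|^2+|d_k|_\infty^2+o_k^2\|U_k'\|^2\big)\le Ce(\tau)^2$.
\end{theorem}

By \eqref{apriori} and \eqref{dsup}, the middle term is controlled by the first one and $C\tau$. The remaining terms are estimated in two lemmas.

\begin{lemma}
Theorem \ref{second} holds under {\rm(A)}.
\end{lemma}

\begin{proof}
The term with $o_k$ is at most $C\omega(\tau)^2$ by \eqref{apriori}. Taking $k=1$ and $\eta=\tau d_1$ in \eqref{fixed}, we find
\begin{equation}\label{start}
\|d_1\|_1^2+\tau\|d_1'\|^2\le C\big(\tau^2\|F_1\|^2+\tau\|H_1\|^2+\tau\|\phi'\|^2\big)\le C\tau .
\end{equation}
For $k\ge2$, subtract \eqref{fixed} at level $k-1$ from \eqref{fixed} at level $k$, and take $\eta=2\tau d_k$. This gives
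\begin{align*}
&\|d_k\|_k^2-\|d_{k-1}\|_{k-1}^2+\|d_k-d_{k-1}\|_{k-1}^2+2\tau(a_kd_k',d_k')\\
&\quad=-(\one_k-\one_{k-1},d_k^2)-2\tau\big((a_k-a_{k-1})U_{k-1}',d_k'\big)+2\tau(\one_kH_k-\one_{k-1}H_{k-1},d_k')\\
&\qquad+2\tau(\one_kF_k-\one_{k-1}F_{k-1},d_k).
\end{align*}
The function $\one_k-\one_{k-1}$ is supported in an interval of length at most $C\tau$. By \eqref{dsup}, the first three terms on the right are together at most
\[
a_0\tau\|d_k'\|^2+C\tau\big(\|d_k\|_k^2+o_k^2\|U_{k-1}'\|^2+\|H_k-H_{k-1}\|^2+\tau|H_k|_\infty^2\big).
\]
By \eqref{Hk} and \eqref{apriori}, the second group sums over $k$ to at most $C(\tau+\omega(\tau)^2)$. Summing the last term by parts, we get
\begin{multline*}
2\tau(\one_nF_n,d_n)-2\tau(\one_1F_1,d_1)-2\tau\sum_{k=2}^n(\one_{k-1}F_{k-1},d_k-d_{k-1})\\
\le\|d_n\|_n^2+\|d_1\|_1^2+\sum_{k=2}^n\|d_k-d_{k-1}\|_{k-1}^2+C\sum_{k=1}^n\tau^2\|F_k\|^2 .
\end{multline*}
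The first and third terms are absorbed on the left. The other two are $O(\tau)$ by \eqref{start} and \eqref{apriori}. Hence $\sum\tau\|d_k'\|^2\le C(\tau+\omega(\tau)^2)$.
\end{proof}

\begin{lemma}
Theorem \ref{second} holds under {\rm(B)}.
\end{lemma}

\begin{proof}
Put $A_k=(a_kU_k',U_k')$ and $A_0=(a_1\phi',\phi')$. The choice $\eta=2d_k$ in \eqref{fixed} gives
\[
\frac2\tau\|d_k\|_k^2+A_k-(1+o_k/a_0)A_{k-1}+a_0\|d_k'\|^2\le2(\one_kF_k,d_k)+2(\one_kH_k,d_k').
\]
Since $d_k'=0$ for $x>s_k+C\tau$, the right side is at most
\[
\frac1\tau\|d_k\|_k^2+\frac{a_0}2\|d_k'\|^2+\tau\|F_k\|^2+C\tau|H_k|_\infty^2+2(H_k,d_k').
\]
By \eqref{Hk} and \eqref{apriori}, for every $j\le n$,
\[
2\sum_{k=1}^j(H_k,d_k')=2(H_j,U_j')-2(H_1,\phi')-2\sum_{k=2}^j(H_k-H_{k-1},U_{k-1}')\le\tfrac12A_j+C .
\]
Summation over $k\le j$ now yields
\[
A_j+\sum_{k=1}^j\Big(\frac1\tau\|d_k\|_k^2+\|d_k'\|^2\Big)\le C+C\sum_{k=1}^jo_kA_{k-1}.
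\]
As $\sum o_k\le C$, Gronwall's inequality bounds the left side uniformly. Thus $\sum\tau\|d_k'\|^2\le C\tau$, and $\sum\tau o_k^2\|U_k'\|^2\le C\tau\sum o_k^2\le C\tau$.
\end{proof}

The discrete equation also controls the gradient in the thin layer between the two fronts.

\begin{lemma}\label{layer}
$\|U_x^\tau\|_{L_2(D\setminus\Omega)}\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
By \eqref{fixed}, the function $P=a_kU_k'-H_k$ satisfies $P'=d_k/\tau-F_k$ on $(0,s_k)$ and $P(s_k)=0$. Hence $|P|\le C\sqrt\tau\,(\|d_k\|_k/\tau+\|F_k\|)$ on $(s_k-C\tau,s_k)$, and
\[
\int_{s_k-C\tau}^{s_k}|U_k'|^2dx\le C\big(\tau|H_k|_\infty^2+\|d_k\|_k^2+\tau^2\|F_k\|^2\big).
\]
Multiply by $\tau$, sum over $k$, and use \eqref{close}, \eqref{Hk} and \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Apply Theorem \ref{limit} to $\Qn(v)$. It shows that $v$ has a unique state and that
\begin{equation}\label{recovery}
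\I_n(\Qn(v))\to\J(v),\qquad v\in V_R .
\end{equation}
Now let $v^j\to v$ weakly in $V_R$. Choose $n_j\uparrow\infty$ such that $|\I_{n_j}(\mathcal Q_{n_j}(v^j))-\J(v^j)|<1/j$, and such that the interpolants $(\tilde s,\tilde g)$ of $\mathcal Q_{n_j}(v^j)$ lie within $1/j$ of $v^j$ in $W_2^1\times L_2$. These interpolants converge weakly to $v$. Theorem \ref{limit} then gives $\J(v^j)\to\J(v)$. Since $V_R$ is weakly compact, $\J$ attains its minimum. \qed

\subsection{Proof of Theorem \ref{T2}}

By \eqref{recovery}, $\limsup\I_{n*}\le\J_*$. Let $[v]_n$ satisfy \eqref{almost}. From any subsequence we can extract one along which $v_n\to v_*\in V_R$ weakly. By Lemma \ref{maps}, $(\tilde s,\tilde g)\to v_*$ weakly in $W_2^1\times L_2$. Theorem \ref{limit} gives the convergence of the states, and
\[
\J_*\le\J(v_*)=\lim\I_n([v]_n)=\lim\I_{n*}\le\J_* .
\]
Hence $v_*\in V_*$, and $\J(v_n)\to\J_*$ by Theorem \ref{T1}. The first subsequence was arbitrary, so $\I_{n*}$ and $\J(v_n)$ converge to $\J_*$ along the full sequence. \qed

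\subsection{Proof of Theorem \ref{T3}}

We keep the notation of Section \ref{sec2}. The plan is to build a function close to $U^\tau$ that almost solves the continuous problem. The piecewise linear interpolant is not enough, because $G-G_k$ need not be $O(\sqrt\tau)$. This function has mean zero in time, however, and a corrector removes it.

\emph{Step 1: the corrector.} For $t\in\Delta_k$ let $z=G(\cdot,t)-G_k$. Define $\check z(\cdot,t)\in W_2^1(0,s_k)$ by
\begin{equation}\label{smooth}
\int_0^{s_k}(\check z\eta+\tau\check z_x\eta')\,dx=\int_0^{s_k}z\eta\,dx,\qquad\eta\in W_2^1(0,s_k),
\end{equation}
and continue it to $[s_k,l]$ by a constant. The choice $\eta=\check z$ gives $\|\check z\|_{W_2^1(0,l)}\le C\tau^{-1/2}\|z\|$. By linearity, $\check z$ has mean zero over $\Delta_k$. Set
\[
X(x,t)=U_{k-1}(x)+\frac{t-t_{k-1}}\tau\,d_k(x)+\int_{t_{k-1}}^t\check z(x,t')\,dt',\qquad t\in\Delta_k .
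\]
Then $X(\cdot,t_k)=U_k$ for all $k$. Hence $X\in W_2^{1,1}(D)$ and $X(\cdot,0)=\phi$. The squared $W_2^1(0,l)$ norm of the last term is at most $C\int_{\Delta_k}\|z\|^2dt'$. Theorem \ref{second} and \eqref{apriori} therefore give
\begin{equation}\label{XU}
\|X-U^\tau\|_{W_2^{1,0}(D)}\le Ce(\tau).
\end{equation}

\emph{Step 2: the residual.} Let $t\in\Delta_k$, and let $\eta\in W_2^1(0,s(t))$ be continued by a constant. Put
\[
B_t(w,\eta)=\int_0^{s(t)}(aw_x\eta'-bw_x\eta-cw\eta)\,dx,\qquad
\mathcal R_t(\eta)=\int_0^{s(t)}X_t\eta\,dx+B_t(X,\eta)-\LL_t(\eta).
\]
We have $X_t=d_k/\tau+\check z$ and $\LL_t(\eta)=\int_0^{s(t)}[(H_x-f)\eta+H\eta']\,dx$. Subtracting \eqref{fixed} and using \eqref{smooth}, we obtain
\begin{align*}
\mathcal R_t(\eta)={}&B_t(X-U^\tau,\eta)+\int_0^{s(t)}\big[(a-a_k)U_k'-(H-\one_kH_k)\big]\eta'\,dx\\
&+\int_{s_k}^{s(t)}\Big(\frac{d_k}\tau+\check z-G\Big)\eta\,dx-\tau\int_0^{s_k}\check z_x\eta'\,dx+\frac1\tau(\rho_k,\eta).
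\end{align*}
Recall that $|s(t)-s_k|\le C\tau$, and that $\rho_k$ is supported in an interval of length at most $C\tau$. Hence $|\mathcal R_t(\eta)|\le N(t)\|\eta\|_{W_2^1(0,s(t))}$, where
\begin{multline*}
N(t)=C\Big(\|X-U^\tau\|_{W_2^1(0,l)}+o_k\|U_k'\|+\|H-H_k\|+|d_k|_\infty\\
+\sqrt\tau\,\big(|H_k|_\infty+\|G\|+\|z\|+\|U_{k-1}'\|\big)\Big).
\end{multline*}
By \eqref{Hk}, \eqref{apriori}, \eqref{XU} and Theorem \ref{second}, $\|N\|_{L_2}\le Ce(\tau)$.

\emph{Step 3: conclusion.} Integration by parts in $t$ shows that $u-X$ satisfies \eqref{weak} with zero initial data and right side $-\mathcal R_t$. Lemma \ref{cont} gives $\|u-X\|_{V_2(\Omega)}\le Ce(\tau)$. Outside $\Omega$ we have $u_x=0$. Hence \eqref{XU} and Lemma \ref{layer} give
\[
\|u-U^\tau\|_{L_2(\Omega)}+\|u_x-U_x^\tau\|_{L_2(D)}\le Ce(\tau).
\]
Since $s\ge\delta$, the left side controls the norm in $W_2^{1,0}(D)$. Together with Lemma \ref{lift}, this proves \eqref{state}.

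By \eqref{pyth}, \eqref{trace} and the triangle inequality, every matched pair satisfies
\[
\big|\sqrt{\I_n([v]_n)+r_n}-\sqrt{\J(v)}\big|\le Ce(\tau).
\]
Both square roots are uniformly bounded, so the same estimate holds without them. Every element of $V_R$, and every element of $V_R^n$, belongs to a matched pair. Taking infima proves \eqref{value}. Finally,
\[
\J(v_n)\le\I_n([v]_n)+r_n+Ce(\tau)\le\J_*+\ep_n+Ce(\tau).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{T4}}

The upper bound in (a) is contained in Theorem \ref{T3}. For the lower bounds we construct a source that changes the continuous cost of every control, but is almost invisible to the scheme.

By Lemma \ref{cont} and \eqref{trace}, $\|u(0,\cdot)\|_{L_4(0,T)}\le C_*$ for all triples in $\K_\omega$ and all $v\in V_R$. Fix $L_0\ge3(C_*+1)$, and let $\Gamma_j=(2^{-j}T,2^{1-j}T)$ for $j\ge1$.

\begin{lemma}\label{block}
For each $j$ there is $\kappa_j>0$ with the following property. For all large $n$ there is a triple $(a^\circ,b^\circ,f^\circ)\in\K_{\omega/2}$, equal to $(1,0,0)$ for $t\notin\Gamma_j$, such that
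\[
|\E_n(a,b,f+Af^\circ)-\E_n(a,b,f)|\ge2\kappa_jA\,e(\tau)
\]
whenever $0<A\le1$ and $(a,b,f)\in\K_\omega$ equals $(a^\circ,b^\circ,0)$ for $t\in\Gamma_j$. If $\omega(\tau)\le\sqrt\tau$, then $a^\circ\equiv1$.
\end{lemma}

\begin{proof}
\emph{Step 1: an exact solution.} Write $\Gamma=\Gamma_j$. Choose $\theta\in C_0^\infty(\Gamma)$ with $0\le\theta\le1$ and $\int\theta\ge|\Gamma|/2$. Choose a smooth $\vartheta(x)$ that equals $1$ near $x=0$ and vanishes for $x\ge\delta/2$. Put
\[
\Theta=\varkappa\,\theta(t)\vartheta(x),\qquad q=\Theta_t-\Theta_{xx},
\]
with $\varkappa>0$ so small that $|q|\le1/4$.

Two small parameters, $x_0\in(0,\delta/2)$ and $\ep_0\in(0,1)$, are fixed in Step 3. The constants $C'$ and those in $O(\cdot)$ may depend on $j$ and $x_0$, but not on $n$ or on small $\ep_0$. The constants $C$ do not depend on $x_0$ either.

Choose $\zeta\in C_0^\infty(0,\delta)$ with $\zeta=1$ on $[x_0,\delta/2]$. Choose $\Psi\in C_0^\infty((0,\delta)\times\Gamma)$ with $\Psi_x=1$ near $\supp\zeta\times\supp\theta$. Let $\Gamma'$ be the union of the $\Delta_k$ that meet $\supp\theta$. For large $n$ we have $\Psi_x=1$ on $\supp\zeta\times\Gamma'$. The function
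\[
S(y,\sigma)=\sin y\,\sin2\pi\sigma+\cos y\,\sin4\pi\sigma
\]
vanishes at integer $\sigma$ and has mean zero in $\sigma$. Also $|S_y|\le2$ and $\int_0^1S_y^2\,d\sigma=1/2$ for all $y$.

We distinguish two cases:
\[
\text{I.}\ \ \omega(\tau)\le\sqrt\tau:\quad\ep=r=\sqrt\tau;\qquad\qquad
\text{II.}\ \ \omega(\tau)>\sqrt\tau:\quad\ep=\ep_0\omega(\tau),\quad r=\tau .
\]
In both, $\ep\ge\ep_0e(\tau)/2$. Let $Z=\ep r\,\zeta(x)S(x/r,t/\tau)$ for $t\in\Gamma'$ and $Z=0$ otherwise, and put
\[
w=\Psi+\ep\Theta+Z .
\]
Then $w_x=1+O(\ep)$ on $\supp\zeta\times\Gamma'$.

In Case I let $a^\circ=1$. In Case II let $a^\circ=1-Z_x/w_x$ on $\supp\zeta\times\Gamma'$ and $a^\circ=1$ elsewhere, so that $a^\circ w_x=(\Psi+\ep\Theta)_x$. In that case $a^\circ-1=O(\ep)$ and $a^\circ_t=O(\ep/\tau)$. By concavity of $\omega$,
\[
|a^\circ(x,t)-a^\circ(x,t')|\le C'\ep_0\,\omega(\tau)\min(1,|t-t'|/\tau)\le C'\ep_0\,\omega(|t-t'|).
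\]
So for small $\ep_0$ the function $a^\circ$ meets the requirements of $\K_{\omega/2}$.

Let $q_k$ be the Steklov average of $q$. Define $b^\circ=2q_k(x)S_y(x/r,t/\tau)$ on $[x_0,\delta/2]\times\Delta_k$ for $\Delta_k\subset\Gamma'$, and $b^\circ=0$ elsewhere. Then $|b^\circ|\le1$. Finally, put
\[
F=(a^\circ w_x)_x+b^\circ w_x-w_t .
\]
We have $Z_t=O(\ep r/\tau)=O(1)$, and in Case I also $Z_{xx}=O(\ep/r)=O(1)$. Hence $|F|\le M$, with $M\ge1$ independent of $n$. We set $f^\circ=F/M$.

The function $w$ vanishes for $x\ge\delta$ and for $t\notin\Gamma$, and $w_x(0,t)=0$. Therefore, for \emph{every} control, adding $Af^\circ$ to the source adds $(A/M)w$ to the state. The temperature on the front is unchanged, and $w(0,t)=\ep\varkappa\theta(t)$. Since $t\le2|\Gamma|$ on $\Gamma$,
\[
\int_\Gamma(u(0,t)-\nu(t))\theta(t)\,dt\ge(2^{-5/4}L_0-C_*)|\Gamma|^{3/4}\ge|\Gamma|^{3/4}.
\]
Consequently $\J(v)$ increases, for every $v\in V_R$, by at least
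\begin{equation}\label{gap}
4\Xi\,\frac AM\,\ep,\qquad\text{where}\quad \Xi=\tfrac12\beta_0\varkappa|\Gamma|^{3/4}.
\end{equation}

\emph{Step 2: the discrete response.} The functions $Z_x,Z_{xx},Z_t$ and $b^\circ$ have zero Steklov averages. In Case II we have $a^\circ=1-Z_x+O(\ep^2)$, so $a^\circ_k=1+O(\ep^2)$ in both cases. On $[x_0,\delta/2]\times\Gamma'$ we have $w_x=1+\ep\Theta_x+\ep S_y$, and there
\[
(b^\circ w_x)_k=\ep q_k+O(\ep\tau).
\]
Since $q_k=0$ for $x\ge\delta/2$ and for $\Delta_k\not\subset\Gamma'$, it follows that
\[
F_k=(\Psi_{xx}-\Psi_t)_k-\ep q_k\one_{(0,x_0)}+O(\ep\tau).
\]
Fix any discrete control. Let $y_k$ solve \eqref{scheme} with source $F$ and with zero initial and boundary data, and let $\Psi^k=\Psi(\cdot,t_k)$. For large $n$, the reflection of $\Psi^{k-1}$ equals $\Psi^{k-1}$ on $(0,s_k)$, and $\Delta_k\subset\Gamma$ whenever $\Psi$ is not identically zero on $(0,l)\times\Delta_k$. Hence $y_k-\Psi^k$ solves \eqref{scheme} with zero initial data and with right side
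\[
\int_0^\delta\big[(\Psi_x)_k-a_k(\Psi^k)'\big]\eta'\,dx+\ep\int_0^{x_0}q_k\eta\,dx+O(\ep\tau)|\eta|_\infty .
\]
The bracket is $O(\tau+\ep^2)$, and $\Psi^k$ vanishes at $x=0$ and at $x=s_k$. By Theorem \ref{first}, both boundary traces of $y^\tau$ have $L_2(0,T)$ norm at most $C\ep x_0+C'(\tau+\ep^2)$. So adding $Af^\circ$ to the source changes $\I_n([v]_n)$, for every discrete control, by at most
\begin{equation}\label{dgap}
\frac AM\,\ep\,\big(Cx_0+C'(\tau/\ep+\ep)\big).
\end{equation}

\emph{Step 3: choice of the parameters.} We have $\tau/\ep+\ep\le2\sqrt\tau/\ep_0+\ep_0$. Choose first $x_0$ small, then $\ep_0$ small, and then $n$ large, so that the last factor in \eqref{dgap} is at most $2\Xi$. Both \eqref{gap} and \eqref{dgap} are uniform in the control, so they pass to the infima. Thus $\E_n$ changes by at least $2\Xi A\ep/M\ge\Xi\ep_0Ae(\tau)/M$. The lemma holds with $\kappa_j=\Xi\ep_0/(2M)$.
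\end{proof}

To prove (a), take $j=1$ and $A=1$. At least one of the triples $(a^\circ,b^\circ,0)$ and $(a^\circ,b^\circ,f^\circ)$ has $|\E_n|\ge\kappa_1e(\tau)$.

To prove (b), note that by Lemma \ref{cont} and Theorem \ref{first} there is a constant $K$, independent of $n$, such that on $\K_\omega$
\[
|\E_n(a,b,f)-\E_n(a,b,\tilde f)|\le K\|f-\tilde f\|_{L_\infty(D)}.
\]
We choose $A_j\in(0,1]$ and an increasing sequence $n_j$ inductively, and write $\epsilon_j=\kappa_jA_je(T/n_j)$. First take $A_j$ with $KA_j\le\frac12\min_{i<j}\epsilon_i$. Then take $n_j$ so large that Lemma \ref{block} applies and $j\alpha_{n_j}\le\kappa_jA_j$.

Let $(a^j,b^j,f^j)$ be the triple given by the lemma for $\Gamma_j$ and $n_j$. Put $a=a^j$ and $b=b^j$ for $t\in\Gamma_j$. For any two times, at most two of the functions $a^j-1$ contribute to the increment of $a$, so $a$ has modulus $\omega$ in time. By the lemma we can choose $\xi_j\in\{0,1\}$, one after another, so that
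\[
\Big|\E_{n_j}\Big(a,b,\sum_{i\le j}\xi_iA_if^i\Big)\Big|\ge\epsilon_j .
\]
Let $f=\sum_i\xi_iA_if^i$. The summands live on disjoint time intervals. Hence $(a,b,f)\in\K_\omega$, and the terms with $i>j$ change $\E_{n_j}$ by at most $K\sup_{i>j}A_i\le\epsilon_j/2$. Therefore
\[
|\E_{n_j}(a,b,f)|\ge\frac{\epsilon_j}2\ge\frac j2\,\alpha_{n_j}\,e(T/n_j),
\]
which proves (b). If $\omega\equiv0$, only Case I occurs, and $a\equiv1$. \qed

\end{document}
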